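\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rej}{Rej}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Global dimensions of endomorphism algebras]{The global dimensions of endomorphism algebras of generator-cogenerators}
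\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E10, 16S50. Secondary 16G10, 16G60.}
\keywords{Global dimension, generator-cogenerators, quasihereditary algebras, generic modules, representation dimension}

\begin{abstract}
Dlab and Ringel determined the global dimensions of the endomorphism algebras of generator-cogenerators over a hereditary algebra. We study this problem for an arbitrary finite-dimensional algebra $A$ over a perfect field. We prove that $A$ is representation-infinite if and only if every sufficiently large integer occurs, and that these values are attained by quasihereditary algebras. If $A$ has representation dimension at most three, then the finite values form an interval.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Aus}, Auslander proposed to study an algebra $A$ through the endomorphism algebras of its modules. He realised $A$ as an idempotent subalgebra of an algebra of finite global dimension, which Dlab and Ringel later proved to be quasihereditary \cite{DR89}. He also showed that $A$ is representation-finite precisely when some generator-cogenerator has an endomorphism algebra of global dimension at most two. This draws attention to the set
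\[
\Sp A:=\{\gldim\End_A(M): M\text{ is a generator-cogenerator}\}\setminus\{\infty\}.
\]
Iyama proved that it is never empty \cite{Iya}. Its least element is the representation dimension $\repdim A$, which can be arbitrarily large by work of Rouquier \cite{Rou}.

Much less is known about the other elements. For hereditary $A$, Dlab and Ringel showed that an integer $d\geq3$ lies in $\Sp A$ if and only if some orbit of the Auslander--Reiten translation $\tau$ has at least $d$ elements \cite{DR08}. Lv and Zhang extended this analysis to replicated algebras \cite{LZ}. Dao, Faber and Ingalls asked for the analogous set over a commutative ring, which they call the global spectrum \cite[Question 4.3]{DFI}; see also \cite{Mou}. To our knowledge it has not been decided, for a general representation-infinite algebra, whether $\Sp A$ is even unbounded. Long $\tau$-orbits need not exist: over the group algebra of the quaternion group in characteristic two, every orbit has at most two elements.

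Our main result combines Theorems \ref{thm:large} and \ref{thm:interval}.

\begin{thma}
Let $A$ be a finite-dimensional algebra over a perfect field.
\begin{enumerate}
\item The algebra $A$ is representation-infinite if and only if $\Sp A$ contains all sufficiently large integers. In that case every sufficiently large integer is the global dimension of a quasihereditary algebra $\End_A(M)$, with $M$ a generator-cogenerator.
\item If $\repdim A\leq3$, then $\Sp A$ is an interval. In particular, if $\repdim A=3$, then $\Sp A=\{3,4,5,\dots\}$.
\end{enumerate}
\end{thma}

When $\repdim A\geq4$, this leaves finitely many integers undecided.

In place of a $\tau$-orbit we use a sequence of submodules of a generic module of minimal endolength. Modulo the maps which factor through one fixed module, this sequence behaves like the preprojective Kronecker modules. We add a sparse part of it to a generator-cogenerator obtained from Iyama's construction, and compute the resulting global dimension by counting dimensions in a bar complex. The existence of the generic module rests on the second Brauer--Thrall theorem, which Bongartz has also proved by means of embeddings of Kronecker modules \cite{Bon}. Our argument requires control of the morphisms as well.

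Section \ref{sec:prelim} collects the background. The generic module is chosen in Section \ref{sec:generic}, and its submodules are studied in Section \ref{sec:directed}. Part (1) of the theorem is proved in Section \ref{sec:large} and part (2) in Section \ref{sec:three}. Section \ref{sec:example} contains an example.

\section{Preliminaries}\label{sec:prelim}

We fix a field $k$, which is assumed to be perfect only where this is stated, and a finite-dimensional $k$-algebra $A$. Modules are finite-dimensional left modules unless they are called \emph{large}, in which case they may have any dimension. Endomorphisms are multiplied by composition. We write $[M]$ for the ideal of maps which factor through $\add M$, and we set $\pd 0=-1$.

\subsection{Global dimension}
If $A$ is not semisimple and $M$ is a generator-cogenerator, then
\begin{equation}\label{eq:aus}
\gldim\End_A(M)=2+\sup\nolimits_N\pd_{\End_A(M)}\Hom_A(N,M),
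\end{equation}
where $N$ runs over all $A$-modules (see \cite{Aus} and the dual of \cite[Lemma 2.1]{EHIS}).

An idempotent $e$ of an algebra $E$ is \emph{stratifying} if multiplication induces an isomorphism $Ee\lt_{eEe}eE\cong EeE$. In this case the Ext-groups between $E/EeE$-modules are the same over $E/EeE$ and over $E$ \cite[Section 2.1]{CPS}, so $\gldim E/EeE\leq\gldim E$.

\subsection{Rejective lists}
The following notion is a form of Iyama's rejective chains \cite{Iya}.

\begin{defi}
A list $X_1,\dots,X_r$ of pairwise non-isomorphic indecomposable modules is \emph{rejective} if for each $i$ there is an epimorphism $X_i\to X_i'$, with $X_i'\in\add\bigoplus_{j>i}X_j$, through which every radical map $X_i\to X_j$, $j\geq i$, factors.
\end{defi}

Put $X=\bigoplus_iX_i$. For a rejective list, the cokernel of the inclusion of projective $\End_A(X)$-modules $\Hom_A(X_i',X)\subset\Hom_A(X_i,X)$ has the $i$th simple module as its top, and its other composition factors have labels $j<i$. Thus $\End_A(X)$ is strongly quasihereditary in the sense of Ringel \cite{Rin}. In particular, it is quasihereditary and has finite global dimension.

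For a large module $G$, let $\Rej(M,G)$ be the intersection of the kernels of all maps $M\to G$, and put $\rho M:=M/\Rej(M,G)$. The next lemma adapts the construction in \cite{Iya} to $G$.

\begin{lem}\label{lem:iyama}
For every module $M$ there is a finite direct sum $M^+$ of quotients of $M$ such that $M$ and $\rho M^+$ lie in $\add M^+$. Moreover, the indecomposable summands of $M^+$ form a rejective list in which those not cogenerated by $G$ come first, and for each of these every map $X_i\to G$ factors through $X_i\to X_i'$.
\end{lem}

\begin{proof}
Set $M_0=M$. Given $M_i\neq0$, let $N_i$ be the socle of $M_i$ as an $\End_A(M_i)$-module. Put $K_i=N_i\cap\Rej(M_i,G)$ if $\Rej(M_i,G)\neq0$, and $K_i=N_i$ otherwise. This is a nonzero fully invariant submodule. Define $M_{i+1}=M_i/K_i$ and $M^+=\bigoplus_iM_i$. Let $s$ be least with $\Rej(M_s,G)=0$. For $i<s$ we have $\rho M_i=M_s$, and $M_{i+1}$ is cogenerated by $M_i\oplus G$. For $i\geq s$, the module $M_{i+1}$ is cogenerated by $M_i$, and hence by $G$. So $\rho M^+\in\add M^+$.

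Order the indecomposable summands $X$ of $M^+$ by the largest $i$ such that $X$ is a summand of $M_i$. Take $X'=X/(X\cap K_i)$, a summand of $M_{i+1}$, and note that $X\cap K_i\neq0$. Radical maps $X\to M_i$ kill $X\cap K_i$, and so do all maps $X\to G$ if $i<s$. For $j>i$, every composite $X\to M_j\to M_i$ is radical, because $X$ is not a summand of $M_j$. As $M_j$ is cogenerated by $M_i\oplus G$, and by $M_i$ alone if $i\geq s$, every map $X\to M_j$ kills $X\cap K_i$. Finally, $X$ is cogenerated by $G$ exactly when $i\geq s$.
\end{proof}

\subsection{Modules of finite endolength}
The \emph{endolength} of a large module is its length over its endomorphism ring. We use the following facts from \cite[Section 4]{CB}. A large module of finite endolength is a direct sum of copies of finitely many indecomposable large modules. These have local endomorphism rings, and their endolengths do not exceed that of the given module.

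\section{The generic module}\label{sec:generic}

Let $K=k(t)$. By a \emph{family} we mean an $A\otimes K$-module of finite dimension over $K$. It is a large $A$-module of finite endolength. A family is \emph{constant} if it is isomorphic to $U\otimes K$ for some $A$-module $U$. If $D$ is a finite-dimensional division algebra, then so is $D\otimes K$ over $K$. Hence $-\otimes K$ preserves indecomposability, and direct summands of constant families are constant.

\begin{lem}\label{lem:exists}
If $k$ is perfect and $A$ is representation-infinite, then there is a non-constant family.
\end{lem}

\begin{proof}
Non-isomorphic indecomposable $A$-modules have no common summand after extension to the algebraic closure $\bar k$, so $A\otimes\bar k$ is representation-infinite. By the second Brauer--Thrall theorem (\cite{Bau}, \cite{Bon}), it has infinitely many isomorphism classes of modules of some dimension $d$. In the variety of $d$-dimensional modules, choose a minimal closed $\mathrm{GL}_d$-stable subset containing infinitely many orbits. It is irreducible and has no dense orbit, so by Rosenlicht's theorem it carries a non-constant invariant rational function. Choose an irreducible curve on which this function is generically defined and non-constant.

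The curve is defined over a finite extension of $k$. Since $k$ is perfect, its function field $L$ over that extension is finite and separable over $K=k(t)$ for a suitable $t$. The generic point of the curve gives an $A\otimes L$-module $G$, which we regard as a family. Suppose that $G\cong U\otimes K$. By separability, $G$ is a summand of the $A\otimes L$-module $G\otimes_KL\cong U\otimes L$. Over the compositum $\bar kL$, the module $G$ is then induced from an $A\otimes\bar k$-module, by the Krull--Schmidt theorem. So an open subset of the curve lies in one orbit, a contradiction.
\end{proof}

\begin{lem}\label{lem:constant}
A family which, as a large $A$-module, is a direct sum of finite-dimensional modules is constant.
\end{lem}

\begin{proof}
Let $U_1,\dots,U_r$ be the indecomposable summands of the family $G$, and put $D_i=\End_A(U_i)/\rad\End_A(U_i)$. The quotient $V_i$ of $\Hom_A(U_i,G)$ by the non-split maps is a finite-dimensional vector space over $D_i\otimes K$. Lifting bases, we get a map of families $\bigoplus_iU_i^{m_i}\otimes K\to G$ which induces isomorphisms on all the $V_i$. The functor $\Hom_A(\bigoplus_iU_i,-)$ turns it into a map between projective modules over a finite-dimensional algebra which is bijective on tops. It is therefore an isomorphism.
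\end{proof}

\begin{lem}\label{lem:summand}
Let $G_0$ be an infinite-dimensional indecomposable $A$-summand of a family $G$. Then $G_0$ admits the structure of a family.
\end{lem}

\begin{proof}
Write $E=\End_A(G)$ and $G_0=\varepsilon G$ with $\varepsilon\in E$ idempotent. Let $D$ be the residue division ring of $\varepsilon E\varepsilon=\End_A(G_0)$. Choose a composition factor $\Sigma$ of the $E$-module $G$ with $\varepsilon\Sigma\neq0$. Then $\varepsilon\Sigma$ is a simple $\varepsilon E\varepsilon$-module, and
\[
D^{\mathrm{op}}\cong\End_{\varepsilon E\varepsilon}(\varepsilon\Sigma)\cong\End_E(\Sigma)\subseteq\End_K(\Sigma).
\]
So $D$ satisfies a polynomial identity, and by Kaplansky's theorem it is finite-dimensional over its centre $Z$. The space $G_0$ has a finite filtration with factors isomorphic to $D$, so $Z$ is infinite-dimensional over $k$.

The $K$-span of $Z$ in $\End_K(\Sigma)$ is a finite-dimensional commutative $K$-algebra. Thus $Z$ embeds in a finite extension of $K$. It follows that $Z$ contains an element $z$ which is transcendental over $k$, and that $Z$ is finite over $k(z)$. Lift $z$ to the local ring $\End_A(G_0)$. Nonzero polynomials in the lift are units, so $k(z)$ acts on $G_0$, and the above filtration shows that the dimension is finite.
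\end{proof}

Let $\cT$ be a class of $A$-modules closed under finite direct sums and quotients. A large module is \emph{$\cT$-generated} if it is a sum of submodules in $\cT$. Part (1) of the theorem only needs the class of all modules.

\begin{prop}\label{prop:generic}
Suppose that there is a non-constant $\cT$-generated family. Then there is a $\cT$-generated family $G$ such that:
\begin{enumerate}
\item $G$ is indecomposable and infinite-dimensional as a large $A$-module;
\item $G/G'$ is constant for every nonzero $A$-submodule $G'$ stable under $\End_A(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:constant} and \ref{lem:summand} there are $\cT$-generated families satisfying (1). Choose one of least endolength. The family $G/G'$ is $\cT$-generated and has smaller endolength. By Lemma \ref{lem:summand} and minimality, its indecomposable summands are finite-dimensional. Now apply Lemma \ref{lem:constant}.
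\end{proof}

\section{A directed sequence of submodules}\label{sec:directed}

In this section and the next, $\cT$ and $G$ are as in Proposition \ref{prop:generic}, and $\rho$ refers to this $G$. Let $J$ be the radical of $\End_A(G)$ and let $D=\End_A(G)/J$, a division ring containing $K$. Fix a simple $\End_A(G)$-submodule $\Sigma$ of $G$. It is a one-dimensional $D$-space. Let $V$ be the $k$-span of a $K$-basis of $\Sigma$.

The ring $\End_A(G)$ is the inverse limit of the finite-dimensional $K$-spaces $\Hom_A(F,G)$, where $F$ runs over the finite-dimensional submodules of $G$. In such a system, the image of the limit in any term equals the image of some later term. Hence there is a finite-dimensional submodule $F\supseteq V+tV$ such that
\begin{equation}\label{eq:determined}
\text{every map $F\to G$ agrees on $V+tV$ with an endomorphism of $G$.}
\end{equation}

Choose a submodule $Y_0\in\cT$ of $G$ with $KY_0=G$, and put $Y_n=\sum_{i=0}^nt^iY_0$. Then $Y_n\in\cT$ and $\dim Y_n\leq(n+1)\dim Y_0$. Choose $0\neq f\in k[t]$ and $c\geq0$ with $fF\subseteq Y_c$. For $n\geq c$, set
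\[
T_n:=\sum_{i=0}^{n-c}t^ifV\subseteq Y_n\cap\Sigma .
\]
Note that $\dim T_n>n-c$.

\begin{lem}\label{lem:delta}
For every map $\varphi:Y_n\to G$ there is a unique $\delta(\varphi)\in D$ such that $\varphi$ agrees on $T_n$ with multiplication by $\delta(\varphi)$. In particular, $\varphi$ either kills $T_n$ or is injective on it.
\end{lem}

\begin{proof}
For $0\leq i\leq n-c$, apply \eqref{eq:determined} to the map $x\mapsto\varphi(t^ifx)$. We get $\delta_i\in D$ with $\varphi(t^ifv)=\delta_iv$ for all $v\in V+tV$. If $i<n-c$ and $v\in V$, then
\[
\delta_{i+1}v=\varphi(t^if\cdot tv)=\delta_itv,
\]
so $\delta_{i+1}=\delta_it$. Thus $\delta_i=\delta_0t^i$, and $\delta(\varphi)=\delta_0f^{-1}$ has the required property. Uniqueness is clear.
\end{proof}

\begin{lem}\label{lem:small}
There is a module $U\in\cT$, cogenerated by $G$, such that $\bar Y_n:=\rho(Y_n/AT_n)$ lies in $\add U$ for all large $n$.
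\end{lem}

\begin{proof}
Make $\bigoplus_{n\geq c}Y_n/AT_n$ into a finitely generated graded $k[x,y]$-module, with $x$ induced by inclusion and $y$ by $t$. Let $\mathcal Q$ be the associated coherent sheaf on $\mathbb P^1$. The algebra $A$ acts on it, and $H^0(\mathcal Q(n))\cong Y_n/AT_n$ for large $n$. The generic stalk of $\mathcal Q$ is $G/A\Sigma$, which is isomorphic to some $U_0\otimes K$ by Proposition \ref{prop:generic}. Clearing denominators in this isomorphism and its inverse gives $A$-linear maps
\[
U_0\otimes\cO(-a)\xrightarrow{\ \alpha\ }\mathcal Q\xrightarrow{\ \beta\ }U_0\otimes\cO(b),
\]
which are generically invertible and whose composite is $1\otimes h$ for a nonzero form $h$.

On global sections of any twist, $1\otimes h$ is a split monomorphism of $A$-modules. Hence so is $\alpha$. The cokernel $\mathcal C$ of $\alpha$ is a torsion sheaf, so $\mathcal C(n)\cong\mathcal C$. For large $n$ we obtain
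\[
Y_n/AT_n\cong U_0^{\,n-a+1}\oplus H^0(\mathcal C).
\]
Take $U=\rho(U_0\oplus H^0(\mathcal C))$. It is a quotient of $Y_n$, so it lies in $\cT$.
\end{proof}

\begin{prop}\label{prop:directed}
There are a constant $C$ and, for all large $n$, indecomposable submodules $Z_n\in\cT$ of $G$ with $\dim Z_n\leq Cn$ and with the following properties. Write $\pi_n:Z_n\to\bar Z_n:=Z_n/\Rej(Z_n,U)$ and $H(j,n):=\Hom_A(Z_j,Z_n)/[U]$.
\begin{enumerate}
\item The module $\bar Z_n$ lies in $\add U$.
\item If $W$ is a module cogenerated by $G$, then for all sufficiently large $n$ every map $Z_n\to W$ factors through $\pi_n$.
\item $H(n,n)$ is a division algebra of dimension at most $C$.
\item If $j\leq n$, then $n-j<\dim H(j,n)\leq Cn$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be cogenerated by $G$, with $\dim W\leq n-c$. No composite $Y_n\to W\to G$ is injective on $T_n$. By Lemma \ref{lem:delta} all these composites kill $T_n$, so
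\begin{equation}\label{eq:factor}
\text{every map $Y_n\to W$ factors through $\bar Y_n$.}
\end{equation}
From now on all indices are at least $c+\dim U$, and large enough for Lemma \ref{lem:small}. Taking $W=U$ shows that $\bar Y_n=Y_n/\Rej(Y_n,U)$. It also shows that a map $\varphi$ from $Y_j$ to $G$ or to $Y_n$ lies in $[U]$ if and only if $\delta(\varphi)=0$. So $\delta$ embeds $\Hom_A(Y_j,Y_n)/[U]$ in $D$.

Let $\varphi,\psi\in\End_A(Y_n)$ and lift $\delta(\psi)$ to $\alpha\in\End_A(G)$. Then $\psi-\alpha|_{Y_n}$ lies in $[U]$, so $\delta(\psi\varphi)=\delta(\alpha\varphi)=\delta(\psi)\delta(\varphi)$. Thus $F_n:=\End_A(Y_n)/[U]$ is a finite-dimensional subalgebra of $D$, and hence a division algebra. Since $D$ is a nonzero module over the division algebra $K\otimes F_n^{\mathrm{op}}$, we have $\dim F_n\leq\dim_KD=\dim_K\Sigma$.

Consequently $Y_n$ is the direct sum of an indecomposable module $Z_n$ and a module in $\add U$, and $H(j,n)=\Hom_A(Y_j,Y_n)/[U]$. This gives (3). The module $\bar Z_n$ is a summand of $\bar Y_n$, so (1) holds, and (2) follows from \eqref{eq:factor}.

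Multiplication by a polynomial of degree at most $n-j$ maps $Y_j$ to $Y_n$, and $\delta$ returns this polynomial. This proves the lower bound in (4). For $0\neq u\in T_j$, evaluation at $u$ embeds $H(j,n)$ in $Y_n$, which proves the upper bound.
\end{proof}

\section{All large global dimensions occur}\label{sec:large}

We now add finitely many of the modules $Z_n$ to a fixed module, and compute the global dimension exactly.

\begin{prop}\label{prop:exact}
Let $S$ be a module such that $U$ and $\rho S$ lie in $\add S$ and $\End_A(S)$ has finite global dimension. For every sufficiently large $d$ there are indices $n_1<\dots<n_m$ such that:
\begin{enumerate}
\item every map from $Z_{n_i}$ to $\rho S\oplus\bigoplus_{j<i}Z_{n_j}$ factors through $\pi_{n_i}$;
\item $\gldim\End_A(S\oplus Z_{n_1}\oplus\dots\oplus Z_{n_m})=d$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $B=\End_A(S)$ and $\bar B=B/\rad B$, and choose $g\geq0$ with $\gldim B\leq g$. There is an infinite set $I$ of indices on which
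\[
p=\pd\Hom_A(S,Z_n)\quad\text{and}\quad q=\pd\Hom_A(Z_n,S)
\]
are constant, where the Hom-spaces are viewed as right and left $B$-modules, respectively. Fix $m\geq2$. We shall choose $n_1<\dots<n_m$ in $I$, each sufficiently large in terms of the previous ones. Then (1) holds by Proposition \ref{prop:directed}. In particular, the $Z_{n_i}$ are pairwise non-isomorphic and do not lie in $\add S$.

Let $E$ be the algebra in (2) and put $\bar E=E/\rad E$. Let $e,e_1,\dots,e_m$ be the idempotents belonging to $S,Z_{n_1},\dots,Z_{n_m}$, and put $\Gamma=E/EeE$.

\smallskip
\emph{Step 1: the idempotent $e$ is stratifying, and $e_j\Gamma e_i=H(n_i,n_j)$.}
If $X$ is cogenerated by $G$, then a right $\add S$-approximation $S'\to X$ factors through $\rho S'$. So $X$ has a right $\add S$-approximation whose source lies in $\add\rho S$, and its kernel is again cogenerated by $G$. Hence there is a complex $C_\bullet\to Z_{n_j}$, with terms in $\add\rho S$, which $\Hom_A(S,-)$ turns into a projective resolution. By (1),
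\[
e_jEe\lt_BeEe_i\cong\Hom_A(Z_{n_i},C_\bullet)=\Hom_A(\bar Z_{n_i},C_\bullet).
\]
As $\bar Z_{n_i}\in\add S$, the last complex is a resolution of $\Hom_A(\bar Z_{n_i},Z_{n_j})$. Composition with $\pi_{n_i}$ embeds this space in $\Hom_A(Z_{n_i},Z_{n_j})$, with image the maps in $[U]$. The components of $Ee\lt_BeE$ having $e$ on one side need no argument, so the claim follows.

By (1), $e_j\Gamma e_i=0$ for $i>j$. Thus $\Gamma=\Gamma_0\oplus\rad\Gamma$, where $\Gamma_0=\prod_iH(n_i,n_i)$ is semisimple, and the bar resolution relative to $\Gamma_0$ shows that $\gldim\Gamma\leq m-1$.

\smallskip
\emph{Step 2: reduction to $\Gamma$.}
Put $P=\Gamma\lt_E\bar E$ and $P'=\bar E\lt_E\Gamma$. Step 1 gives a triangle of bimodules $Ee\lt_BeE\to E\to\Gamma$, and hence a triangle
\[
\bar B\lt_B\bar B\longrightarrow\bar E\lt_E\bar E\longrightarrow P'\lt_\Gamma P .
\]
Therefore
\begin{equation}\label{eq:tor}
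\Tor^E_r(\bar E,\bar E)\cong H_r(P'\lt_\Gamma P)\qquad\text{for }r\geq g+2.
\end{equation}
The same triangle of bimodules gives
\[
H_0(e_jP)=H(n_j,n_j),\qquad H_{r+1}(e_jP)=\Tor_r^B(\Hom_A(S,Z_{n_j}),\bar B)\quad(r\geq0).
\]
So the top homology of $P$ is $N:=H_{p+1}(P)$. The number $v(n_j):=\dim e_jN$ is positive and depends only on $n_j$ and $S$. The terms of a minimal projective resolution over $B$ have dimensions bounded linearly in that of the module, so $v(n)/n$ is bounded on $I$. Likewise, the top homology of $P'$ is $N':=H_{q+1}(P')$, and $v'(n_j):=\dim N'e_j$ is positive and depends only on $n_j$ and $S$.

It follows that $P'\lt_\Gamma P$ has no homology above degree $m+p+q+1$, and that its homology in this degree is $\Tor^\Gamma_{m-1}(N',N)$.

\smallskip
\emph{Step 3: the indices can be chosen so that $\Tor^\Gamma_{m-1}(N',N)\neq0$.}
This group is the kernel of the last differential of the bar complex. The source of that differential is
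\[
\Omega=N'e_m\otimes H(n_{m-1},n_m)\otimes\dots\otimes H(n_1,n_2)\otimes e_1N,
\]
with tensor products taken over $\Gamma_0$. Its target is $\bigoplus_{i=1}^m\Omega_i$, where $\Omega_i$ is the analogous product for the sequence with $n_i$ omitted. Assume that $n_{i+1}\geq2n_i$ for all $i$. Parts (3) and (4) of Proposition \ref{prop:directed} give
\[
\frac{\dim\Omega_1}{\dim\Omega}\leq\frac{2C\,v(n_2)}{n_2\,v(n_1)},\qquad
\frac{\dim\Omega_i}{\dim\Omega}\leq\frac{4C^2}{n_i}\ \ (1<i<m),\qquad
\frac{\dim\Omega_m}{\dim\Omega}\leq\frac{2C\,v'(n_{m-1})}{n_m}.
\]
We make each ratio smaller than $1/m$. For $i>1$ it is enough to take $n_i$ large. For $i=1$, let $\gamma=\liminf_{n\in I}v(n)/n$. There are arbitrarily large $n_1\in I$ with $v(n_1)>2Cm\gamma$: this is clear if $\gamma=0$, and otherwise $v(n)$ tends to infinity. Having fixed $n_1$, there are arbitrarily large $n_2\in I$ with $v(n_2)/n_2<v(n_1)/(2Cm)$. With these choices the source of the differential is larger than its target.

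\smallskip
The global dimension of $E$ is the supremum of the $r$ with $\Tor_r^E(\bar E,\bar E)\neq0$. By \eqref{eq:tor}, it equals $m+p+q+1$ whenever this number is at least $g+2$. As $p$ and $q$ do not depend on $m$, every $d\geq\max\{g+2,\,p+q+3\}$ is attained.
\end{proof}

\begin{cor}\label{cor:list}
Let $M$ be a module with $U\in\add M$. For every sufficiently large $d$ there is a finite direct sum $Z$ of modules $Z_n$ such that the indecomposable summands of $M^+\oplus Z$ form a rejective list and $\gldim\End_A(M^+\oplus Z)=d$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:exact} to $S=M^+$. In the list of Lemma \ref{lem:iyama}, insert $Z_{n_m},\dots,Z_{n_1}$ directly after the summands not cogenerated by $G$. The epimorphisms attached to those summands still work, since each $Z_n$ is a submodule of $G$. To $Z_{n_i}$ attach $\pi_{n_i}$, whose target lies in $\add U\subseteq\add\rho S$. The required factorisations hold by part (1) of Proposition \ref{prop:exact} and part (3) of Proposition \ref{prop:directed}.
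\end{proof}

\begin{thm}\label{thm:large}
Let $k$ be perfect. The following are equivalent:
\begin{enumerate}
\item $A$ is representation-infinite;
\item $\Sp A$ is unbounded;
\item for every sufficiently large $d$ there is a generator-cogenerator whose endomorphism algebra is strongly quasihereditary of global dimension $d$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2). If $A$ is representation-finite, there are only finitely many subcategories $\add M$, so (2) implies (1). Assume (1), and let $\cT$ be the class of all modules. By Lemma \ref{lem:exists}, Proposition \ref{prop:generic} applies. Now use Corollary \ref{cor:list} with $M=A\oplus\Hom_k(A,k)\oplus U$.
\end{proof}

\section{Algebras of representation dimension at most three}\label{sec:three}

To exclude gaps in $\Sp A$, we enlarge a generator-cogenerator by one summand at a time. Throughout this section $A$ is not semisimple and $M$ is a generator-cogenerator. The first lemma is a quantitative version, for relative almost split sequences, of an observation of Hu and Yin \cite[Theorem 3.5]{HY}.

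\begin{lem}\label{lem:step}
Let $X\notin\add M$ be indecomposable. Suppose that there is an exact sequence $0\to X\to C^0\to C^1\to0$, with $C^0,C^1\in\add M$, such that every radical map $X\to M\oplus X$ factors through $X\to C^0$. If $\End_A(M)$ has finite global dimension, then so does $\End_A(M\oplus X)$, and the two dimensions differ by at most one.
\end{lem}

\begin{proof}
Put $M'=M\oplus X$, and let $e\in\End_A(M')$ be the idempotent of $M$. The simple top $L$ of $\Hom_A(X,M')$ has the projective resolution
\[
0\to\Hom_A(C^1,M')\to\Hom_A(C^0,M')\to\Hom_A(X,M')\to L\to0 .
\]
So $\pd L\leq2$, and multiplying by $e$ gives $\pd\Hom_A(X,M)\leq1$. Multiplying a projective resolution of $\Hom_A(N,M')$ by $e$, we deduce that
\[
\pd\Hom_A(N,M)\leq\pd\Hom_A(N,M')+1
\]
for every module $N$.

Conversely, suppose that $\pd\Hom_A(N,M)=s\geq1$. Choose an exact sequence $0\to N\to M^0\to\dots\to M^s\to0$, with $M^i\in\add M$, which induces a projective resolution of $\Hom_A(N,M)$. The homology of
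\[
0\to\Hom_A(M^s,M')\to\dots\to\Hom_A(M^0,M')\to\Hom_A(N,M')\to0
\]
is killed by $e$, so it is filtered by copies of $L$. By left exactness it vanishes at the terms with indices $s$ and $s-1$. Hence $\pd\Hom_A(N,M')\leq(s-2)+1+\pd L\leq s+1$. If $s=0$, then $N\in\add M$ and $\Hom_A(N,M')$ is projective. The result follows from \eqref{eq:aus}.
\end{proof}

Let $\cH$ be the category of modules $X$ with $\pd\Hom_A(X,M)\leq1$. These are the modules admitting an exact sequence
\begin{equation}\label{eq:cores}
0\to X\to C^0\to C^1\to0,\qquad C^0,C^1\in\add M,
\end{equation}
in which $X\to C^0$ is a left $\add M$-approximation. Put $\Lambda=\End_A(M)^{\mathrm{op}}$. Let $\Phi X$ be the $\Lambda$-module of classes in $\Ext_A^1(M,X)$ which are killed by all maps $X\to M$. This is a relative Ext-group in the sense of \cite{AS}. For $X\in\cH$ we have a projective presentation
\begin{equation}\label{eq:pres}
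\Hom_A(M,C^0)\to\Hom_A(M,C^1)\to\Phi X\to0 .
\end{equation}
Let $\cT$ now denote the class of $\Lambda$-modules isomorphic to some $\Phi X$ with $X\in\cH$.

\begin{lem}\label{lem:phi}
The functor $\Phi$ induces an equivalence $\cH/[M]\to\cT$, and $\cT$ is closed under quotients. More precisely, every epimorphism with source $\Phi X$ is isomorphic to the image of a map $X\to X'$ in $\cH$ which fits into an exact sequence
\[
0\to X\to X'\oplus C^0\to C\to0,
\]
with $X\to C^0$ as in \eqref{eq:cores} and $C\in\add M$.
\end{lem}

\begin{proof}
A map $\Phi X\to\Phi Y$ lifts to the presentations \eqref{eq:pres}. It thus comes from a map between the sequences \eqref{eq:cores}, so $\Phi$ is full. The functor $\Phi$ kills $\add M$. Conversely, let $(g,g^0,g^1)$ be a map between the sequences \eqref{eq:cores} for $X$ and $Y$, with $\Phi g=0$. Then $g^1$ lifts to the middle term for $Y$. Subtracting the corresponding homotopy from $g^0$ gives a map $C^0\to Y$ which extends $g$. So $g\in[M]$.

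Every quotient of $\Phi X$ is the cokernel of $\Hom_A(M,C^0\oplus C')\to\Hom_A(M,C^1)$ for some map $C'\to C^1$ with $C'\in\add M$. Let $X'$ be the kernel of $C^0\oplus C'\to C^1$. Then $X=X'\cap C^0$ and $X'+C^0=C^0\oplus C'$, which gives the stated sequence with $C=C^0\oplus C'$. Given a map $X'\to M$, extend its restriction to $X$ over $C^0$. The two maps glue to a map $C\to M$. Thus $X'\to C$ is a left $\add M$-approximation, $X'\in\cH$, and $\Phi X'$ is the given quotient.
\end{proof}

\begin{prop}\label{prop:climb}
Assume that $\gldim\End_A(M)<\infty$. Let $X_1,\dots,X_r\in\cH$ be indecomposable modules such that $\Phi X_1,\dots,\Phi X_r$ is a rejective list. Put $M_i=M\oplus\bigoplus_{j>i}X_j$ and $X=\bigoplus_jX_j$. Then the global dimensions of $\End_A(M_i)$ and $\End_A(M_{i-1})$ are finite and differ by at most one. Moreover,
\[
\gldim\End_A(M_0)\geq\gldim\End_\Lambda(\Phi X).
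\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:phi} to the epimorphism attached to $\Phi X_i$. We get an exact sequence $0\to X_i\to X'\oplus C^0\to C\to0$ with $X'\in\add M_i$. A radical map $X_i\to M_{i-1}$ factors through $X'$ modulo $[M]$, because the list is rejective, and maps in $[M]$ factor through $C^0$. So Lemma \ref{lem:step} applies, for $i=r,r-1,\dots,1$ in turn.

Let $E=\End_A(M_0)$, and let $e$ be the idempotent of $M$. Choose a sequence \eqref{eq:cores} for $M_0\in\cH$. Then $Ee\lt_{eEe}eE$ is represented by the map $\Hom_A(C^1,M_0)\to\Hom_A(C^0,M_0)$. By left exactness this map is injective, and its cokernel embeds in $E$. So $e$ is stratifying. Finally, $E/EeE\cong\End_\Lambda(\Phi X)$ by Lemma \ref{lem:phi}.
\end{proof}

\begin{lem}\label{lem:transfer}
If $\gldim\End_A(M)=3$ and $A$ has a non-constant family, then $\Lambda$ has a non-constant $\cT$-generated family.
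\end{lem}

\begin{proof}
The algebra $\Lambda\otimes K$ also has global dimension three. By \eqref{eq:aus}, all $A$-modules lie in $\cH$, and all families lie in the corresponding category for $A\otimes K$ and $M\otimes K$. Let $\Phi_K$ be the corresponding functor, and let $G$ be a non-constant family for $A$. We claim that $\Phi_KG$ has the required properties.

Put $M^*=\Hom_k(M,k)$. For a large module $X$, consider the adjunction map
\[
\eta_X:X\to\Hom_k(M^*,M^*\otimes_AX)=M\otimes_k(M^*\otimes_AX).
\]
If $X$ is finite-dimensional, this is a left $\add M$-approximation. If $X=G$, it is a left $\add(M\otimes K)$-approximation of $A\otimes K$-modules. So the functor $X\mapsto\ker\Ext^1_A(M,\eta_X)$ gives $\Phi X$ in the first case and $\Phi_KG$ in the second. It commutes with direct limits, so $\Phi_KG$ is $\cT$-generated.

Suppose that $\Phi_KG\cong F\otimes K$. Then $F$ is $\cT$-generated, so $F\cong\Phi X$ for some $X$, and $\Phi_KG\cong\Phi_K(X\otimes K)$. By Lemma \ref{lem:phi}, the family $G$ is a summand of $(X\oplus M^a)\otimes K$ for some $a$. Hence it is constant, a contradiction.
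\end{proof}

\begin{thm}\label{thm:interval}
Let $A$ be a non-semisimple algebra.
\begin{enumerate}
\item If $A$ is representation-finite, then $\Sp A=\{2,3,\dots,d\}$ for some $d\geq2$.
\item If $k$ is perfect and $\repdim A=3$, then $\Sp A=\{3,4,5,\dots\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $2<\gldim\End_A(M)<\infty$. By \eqref{eq:aus} and dimension shifting, some module $N$ has $\pd\Hom_A(N,M)=1$. So $\cT$ is nonzero, and it contains a simple module. This is a rejective list of length one. By Proposition \ref{prop:climb}, we can add a new indecomposable summand to $M$ while changing the global dimension by at most one. As $A$ is representation-finite, we reach global dimension two after finitely many steps, passing through every intermediate value. The set $\Sp A$ is finite, so the claim follows.

(2) Choose $M$ with $\gldim\End_A(M)=3$. The algebra $A$ is representation-infinite. By Lemmas \ref{lem:exists} and \ref{lem:transfer}, the results of Sections \ref{sec:directed} and \ref{sec:large} apply to $\Lambda$ and $\cT$. The resulting $\Lambda$-modules $U$ and $Z_n$ lie in $\cT$, and so does $U^+$. Corollary \ref{cor:list}, applied to $U$, therefore provides rejective lists in $\cT$ whose endomorphism algebras have arbitrarily large global dimension. By Lemma \ref{lem:phi} and Proposition \ref{prop:climb}, we can pass from $M$ to generator-cogenerators of arbitrarily large finite global dimension in steps of size at most one. So every integer $d\geq3$ occurs.
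\end{proof}

\section{An example}\label{sec:example}

Let $A=k[x,y]/(x,y)^2$. Let $G=Ku\oplus Kw$, where $xu=w$, $yu=tw$ and $xw=yw=0$. Consider the submodules
\[
Z_n=k[t]_{\leq n}\,u\oplus k[t]_{\leq n+1}\,w\qquad(n\geq1).
\]
Every map $Z_j\to G$ is the sum of multiplication by an element of $K$ and a map with semisimple image. So the conclusions of Proposition \ref{prop:directed} hold with $U=k$. Here $H(j,n)$ is the space of polynomials of degree at most $n-j$.

Take $S=A\oplus\Hom_k(A,k)\oplus k$. We have $\rho\Hom_k(A,k)=k^2$, so $\rho S\in\add S$. As $A$ is representation-infinite with radical square zero, $\gldim\End_A(S)=3$ by \cite{Aus}. It follows from \eqref{eq:aus} and its dual that $p=q=1$. The proof of Proposition \ref{prop:exact} gives
\[
\gldim\End_A(S\oplus Z_{n_1}\oplus\dots\oplus Z_{n_m})=m+3
\]
for $m\geq2$ and suitable rapidly increasing indices.

\begin{rem}
Part (2) of Theorem \ref{thm:interval} applies to all representation-infinite hereditary algebras and algebras with radical square zero \cite{Aus}, and to all representation-infinite special biserial algebras \cite{EHIS}, over a perfect field. In the hereditary case it recovers the finite values found in \cite{DR08}.
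\end{rem}

\begin{rem}
We do not know whether $\Sp A$ is an interval when $\repdim A\geq4$. The proof of Theorem \ref{thm:interval} would go through if, for some $M$ realising the representation dimension, there were a non-constant $\cT$-generated family. We have verified this only for $\repdim A=3$. Perfectness of $k$ is used only in Lemma \ref{lem:exists}. Hence, over any field, part (3) of Theorem \ref{thm:large} holds for every algebra which admits a non-constant family.
\end{rem}

\end{document}
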